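\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}{Hypothesis}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\essinf}{ess\,inf}

\newcommand\loc{{\mathrm{loc}}}
\newcommand\R{{\mathbb{R}}}
\newcommand\C{{\mathbb{C}}}
\newcommand\Z{{\mathbb{Z}}}
\newcommand\id{{\mathbf{1}}}
\newcommand\gQ{{\mathfrak{Q}}}
\newcommand\gn{{\mathfrak{n}}}
\newcommand\cC{{\mathcal{C}}}
\newcommand\cD{{\mathcal{D}}}
\newcommand\cE{{\mathcal{E}}}
\newcommand\cG{{\mathcal{G}}}
\newcommand\cP{{\mathcal{P}}}
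\newcommand\cS{{\mathcal{S}}}
\newcommand\cT{{\mathcal{T}}}
\newcommand\cV{{\mathcal{V}}}
\newcommand\cX{{\mathcal{X}}}
\newcommand\bH{{\mathbf{H}}}
\newcommand\rh{{\mathbf{h}}}
\newcommand\E{{\mathrm{e}}}
\newcommand\I{{\mathrm{i}}}
\newcommand\rD{{\mathrm{d}}}
\newcommand\wt{\widetilde}

\begin{document}

\title[Glazman--Povzner--Wienholtz on graphs and its converse]{The Glazman--Povzner--Wienholtz Theorem on Graphs and Its Converse}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine the graphs on which every semibounded Schr\"odinger operator is essentially self-adjoint. A metric graph with merely locally integrable coefficients has this property if and only if it is complete in its intrinsic metric. For a weighted graph, not necessarily locally finite, completeness in an intrinsic metric is not necessary. The exact condition is the existence of a metric with finite balls which is intrinsic in a weaker, operator norm sense. In both settings we also find the necessary and sufficient condition when the constant lower bound is replaced by an arbitrary function; on weighted graphs this last result concerns magnetic operators.
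\end{abstract}

\maketitle

\section{Introduction}

A Schr\"odinger operator
\begin{align}\label{eq:Schr}
\mathrm{H}_q=-\Delta+q
\end{align}
with a locally regular potential is essentially self-adjoint in $L^2(\R^n)$ as soon as it is bounded from below on test functions. For $n=1$ this goes back to P.~Hartman \cite{har}. The general case, conjectured by I.M.~Glazman, is due to A.Ya.~Povzner \cite{pov} and E.~Wienholtz \cite{wie}, and $\R^n$ may be replaced by a complete Riemannian manifold (see \cite[Theorem~2.13]{bms}). On the line there are versions for singular and for matrix-valued coefficients \cite{akm}, \cite{cg}, \cite{gmm}, \cite{hrmy}. A parallel development, which includes the work of D.B.~Sears \cite{sea}, R.S.~Ismagilov \cite{ism}, F.S.~Rofe-Beketov \cite{rb} and I.M.~Oleinik \cite{ole}, allows a variable lower bound $-W$. In the form given to it by M.~Braverman, O.~Milatovic and M.~Shubin \cite[Theorem~2.7]{bms}, one asks that $W\ge1$, that $W^{-1/2}$ be Lipschitz and have infinite integral along every curve going to infinity, and that $-\delta\Delta+q\ge -W$ in the form sense for some $\delta<1$. The borderline case $\delta=1$, which would contain the Glazman--Povzner--Wienholtz theorem, is left open there.

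On weighted graphs of bounded degree, the Glazman--Povzner--Wienholtz theorem was obtained in \cite{mil11}, \cite{toha}. B.~G\"uneysu, M.~Keller and M.~Schmidt \cite[Theorem~2.16]{gks} treated graphs which carry an intrinsic metric with finite balls; see \cite{hkmw}, \cite{schm} for related and more general criteria, and \cite{mil12}, \cite{mil25}, \cite{mt} for results of Sears type under pointwise bounds on the potential. Our starting point is the paper \cite{kmn} by A.~Kostenko, M.~Malamud and N.~Nicolussi. They proved the theorem on complete metric graphs with edgewise $C^1$ weights and potentials in $H^{-1}_\loc$, and deduced from it the discrete version for locally finite graphs. They also raised two problems \cite[Remark~5.4]{kmn}: to admit locally integrable weights, and, for potentials bounded from below, to replace the intrinsic metric by the so-called star metric.

The theorems just listed give sufficient conditions. Here we find conditions which are both necessary and sufficient.

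For metric graphs the answer is completeness itself. If the weights satisfy only $\mu,1/\nu\in L^1_\loc$, then all semibounded Schr\"odinger operators are essentially self-adjoint exactly when the intrinsic metric is complete (Theorem~\ref{th:GPWmetric}). The ``if'' part solves the first problem of \cite{kmn}. The second one has a negative answer (Example~\ref{ex:comb}).

For weighted graphs the corresponding converse is false. An intrinsic metric is defined by a bound on the row sums of a certain matrix, and we show that the right notion is obtained by bounding the operator norm of this matrix instead. All semibounded Schr\"odinger operators are essentially self-adjoint if and only if there is such a \emph{spectrally intrinsic} metric with finite balls (Theorem~\ref{th:GPWdiscr}). Local finiteness is not needed; we only assume that the operators are defined on finitely supported functions. To see the difference, take the combinatorial Laplacian on a radial tree with branching numbers $(d_n)$. The results of \cite{gks}, \cite{kmn} require $\sum_n d_n^{-1/2}=\infty$, whereas the exact condition is $\sum_n d_n^{-1/4}=\infty$ (Example~\ref{ex:tree}).

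We also solve the same problem for the form bound $\mathrm{H}_q\ge -W$, that is, for $\delta=1$, with an arbitrary measurable $W$ taking values in $[1,\infty]$. On a metric graph this bound forces self-adjointness exactly when the largest $1$-Lipschitz minorant of $W^{-1/2}$ has infinite integral along every ray (Theorem~\ref{th:Wmetric}). The discrete counterpart is Theorem~\ref{th:Wdiscr}. For Jacobi matrices it interpolates between the tests of Wouk ($W\equiv1$) and Carleman ($W\equiv\infty$). Theorem~\ref{th:Wdiscr} is a statement about all magnetic operators on a given graph. If magnetic fields are excluded, then its condition is still sufficient, and it is still necessary for constant $W$ and for trees, but not in general (Example~\ref{ex:hilbert}). We have no characterization in that remaining case.

The paper is arranged as follows. Section~\ref{sec:prelim} fixes the terminology. Sections~\ref{sec:discr} and \ref{sec:metric} introduce the operators and the metrics on weighted graphs and on metric graphs, respectively. The main theorems are stated and proved in Sections~\ref{sec:GPWmetric} and \ref{sec:GPWdiscr}, which are independent of each other. Appendix~\ref{app} contains the minimax lemma used in Section~\ref{sec:GPWdiscr}.

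\subsection*{Notation}
We write $t_+=\max(t,0)$ and $\id_A$ for the indicator function of $A$. Inner products and sesquilinear forms are linear in the first argument. We use the conventions $\infty\cdot0=0$ and $\infty^{-1/2}=0$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graphs}

All graphs $(\cV,\cE)$ are at most countable, connected and simple. We write $x\sim y$ for adjacent vertices and $e_{x,y}$ for the edge between them. A \emph{ray} is an infinite path $v_0\sim v_1\sim\cdots$ with pairwise distinct vertices. A function $\rho\colon\cV\to[0,\infty)$ is \emph{proper} if all sets $\{\rho\le R\}$ are finite. We need the following form of the Hopf--Rinow theorem (cf.\ \cite[Theorem~A.1]{hkmw}), in which edges of length zero are allowed.

\begin{lemma}\label{lem:HR}
Let $(\cV,\cE)$ be locally finite, $o\in\cV$ and $\ell\colon\cE\to[0,\infty)$. The following are equivalent:
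\begin{itemize}
\item[(i)] every ray has infinite $\ell$-length;
\item[(ii)] the infimum $\rho_\ell(x)$ of the $\ell$-lengths of paths from $o$ to $x$ is a proper function;
\item[(iii)] there is a proper $\rho$ such that $|\rho(x)-\rho(y)|\le\ell(e_{x,y})$ whenever $x\sim y$.
\end{itemize}
If $\ell>0$, these conditions hold exactly when the path metric defined by $\ell$ is complete.
\end{lemma}

\begin{proof}
Clearly (ii) implies (iii), and (iii) implies (i). If $\rho_\ell<R$ on an infinite set, then the paths of length less than $R$ which start at $o$ and repeat no vertex form an infinite, locally finite tree under extension. K\"onig's lemma yields a ray of length at most $R$. So (i) implies (ii). Finally, a metric with finite balls is complete, while a ray of finite length is a Cauchy sequence without a limit.
\end{proof}

\subsection{Metric graphs}

A \emph{metric graph} $\cG$ is obtained from a locally finite graph $(\cV,\cE)$, its \emph{model}, by identifying each edge $e$ with a compact interval and gluing these intervals at the vertices (see \cite[\S2.2]{kmn}). Let $\rD x$ be the Lebesgue measure on $\cG$, let $e_-$ and $e_+$ be the initial and the terminal vertex of $e$, and let $\cE_v$ be the set of edges at $v$. We put $\pi_v(e)=1$ if $v=e_-$ and $\pi_v(e)=-1$ if $v=e_+$. A model may be \emph{refined} by declaring finitely many points of each edge to be new vertices. This affects none of the objects below, and so it is no restriction that our models are simple. Subgraphs and rays are regarded as subsets of $\cG$.

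\section{Schr\"odinger operators on weighted graphs}\label{sec:discr}

\subsection{Minimal and maximal operators}

Let $\cV$ be a countably infinite set and $m\colon\cV\to(0,\infty)$. Let $b\colon\cV\times\cV\to[0,\infty)$ be symmetric and vanish on the diagonal, and put $x\sim y$ if $b(x,y)>0$. We write $\vec\cE$ for the set of ordered pairs of adjacent vertices, and $\sum_{x,y}$ always means summation over $\vec\cE$. The space of finitely supported functions is $C_c(\cV)$, and $\nabla f(x,y)=f(x)-f(y)$.

\begin{hypothesis}\label{hyp:b}
The weighted graph $(\cV,m;b)$ is connected, and for every $x\in\cV$
\begin{align}\label{eq:FC}
\sum_{y}b(x,y)<\infty,\qquad \sum_y\frac{b(x,y)^2}{m(y)}<\infty .
\end{align}
\end{hypothesis}

Locally finite graphs satisfy \eqref{eq:FC}. Given $\alpha\colon\cV\to\R$ and an antisymmetric $\theta\colon\vec\cE\to\R$, consider the magnetic Schr\"odinger expression
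\begin{align}\label{eq:L}
(L_{\alpha,\theta}f)(x)=\frac1{m(x)}\Big(\sum_y b(x,y)\big(f(x)-\E^{\I\theta(x,y)}f(y)\big)+\alpha(x)f(x)\Big).
\end{align}
The second condition in \eqref{eq:FC}, called (FC) in \cite{schm}, says precisely that $L_{\alpha,\theta}$ maps $C_c(\cV)$ into $\ell^2(\cV;m)$. Without it the question of essential self-adjointness on $C_c(\cV)$ cannot be posed. It also makes the series in \eqref{eq:L} absolutely convergent for $f\in\ell^2(\cV;m)$.

The \emph{minimal operator} $\rh^0_{\alpha,\theta}$ is the closure of the symmetric operator $L_{\alpha,\theta}|_{C_c(\cV)}$. Testing with the functions $\id_{\{x\}}$ shows that its adjoint is the \emph{maximal operator} $\rh_{\alpha,\theta}$, the restriction of $L_{\alpha,\theta}$ to $\{f\in\ell^2(\cV;m)\,|\,L_{\alpha,\theta}f\in\ell^2(\cV;m)\}$. We omit $\theta$ if $\theta\equiv0$. With $a(x):=\alpha(x)+\sum_yb(x,y)$, we have for $f\in C_c(\cV)$
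\begin{align}\label{eq:formd}
\langle\rh_{\alpha,\theta}f,f\rangle=\sum_xa(x)|f(x)|^2-\sum_{x,y}b(x,y)\E^{\I\theta(x,y)}f(y)\overline{f(x)}\ \ge\ \langle\rh_\alpha|f|,|f|\rangle .
\end{align}
For $W\colon\cV\to[1,\infty]$ we write $\rh^0_{\alpha,\theta}\ge-W$ if
\begin{align}\label{eq:lbd}
\langle\rh_{\alpha,\theta}f,f\rangle+\sum_xW(x)|f(x)|^2m(x)\ge0\qquad\text{for all }f\in C_c(\cV).
\end{align}

\subsection{Intrinsic and spectrally intrinsic metrics}

A \emph{weight} is a symmetric function $p\colon\vec\cE\to[0,\infty)$. It is \emph{intrinsic} (see \cite{flw}, \cite{hkmw}) if
\[
\sum_yb(x,y)p(x,y)^2\le m(x)\qquad\text{for all }x\in\cV.
\]
This is a bound on the row sums of the operator
\[
(T_pf)(x)=\frac1{m(x)}\sum_yb(x,y)p(x,y)^2f(y).
\]
The norm of $T_p$ in $\ell^2(\cV;m)$ equals $N(p)^2$, where
\begin{align}\label{eq:N}
N(p):=\sup\Big\{\Big(\sum_{x,y}b(x,y)p(x,y)^2h(x)h(y)\Big)^{1/2}\,\Big|\ h\ge0,\ \|h\|_{\ell^2(\cV;m)}\le1\Big\}.
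\end{align}

\begin{definition}
A weight $p$ is \emph{spectrally intrinsic} if $N(p)\le1$. A metric on $\cV$ is (spectrally) intrinsic if its restriction to $\vec\cE$ is.
\end{definition}

Since $2h(x)h(y)\le h(x)^2+h(y)^2$, intrinsic weights are spectrally intrinsic. It is immediate from \eqref{eq:N} that $N$ is monotone and homogeneous, and that
\begin{align}\label{eq:Nsub}
N\Big(\sum_np_n\Big)\le\sum_nN(p_n),\qquad N\Big(\Big(\sum_np_n^2\Big)^{1/2}\Big)^2\le\sum_nN(p_n)^2 .
\end{align}
Taking $h$ supported on two adjacent vertices, we also get
\begin{align}\label{eq:entry}
b(x,y)p(x,y)^2\le N(p)^2\sqrt{m(x)m(y)} .
\end{align}

A function $\xi$ on $\vec\cE$ will be called \emph{finitely based} if it is bounded and there is a finite set $F\subset\cV$ such that $\xi(x,y)=0$ whenever $x,y\notin F$. An example is $\nabla\varphi$ with $\varphi\in C_c(\cV)$. By \eqref{eq:FC}, $N(p)<\infty$ for every finitely based weight $p$, and $\sum_{x,y}b(x,y)|\xi(x,y)f(x)f(y)|<\infty$ for finitely based $\xi$ and $f\in\ell^2(\cV;m)$. This justifies the rearrangements of series in Section~\ref{sec:GPWdiscr}.

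\begin{remark}\label{rem:doob}
For $0<h\in\ell^2(\cV;m)$, the ground state transform replaces $m$ by $h^2m$ and $b(x,y)$ by $b(x,y)h(x)h(y)$. It changes the class of intrinsic weights but leaves $N$ unchanged. Conversely, if $N(p)\le1$ and $0<h_0\in\ell^2(\cV;m)$, then $h=\sum_{n\ge0}2^{-n}T_p^nh_0$ satisfies $T_ph\le2h$. This means that $p/\sqrt2$ is intrinsic for the transformed graph. Thus, up to a constant factor, the spectrally intrinsic weights are those which become intrinsic after some ground state transform.
\end{remark}

\section{Schr\"odinger operators on metric graphs}\label{sec:metric}

\subsection{Function spaces and potentials}

Let $\cG$ be a metric graph with two measurable weights $\mu,\nu\colon\cG\to(0,\infty)$. Our only assumption is the usual one of Sturm--Liouville theory.

\begin{hypothesis}\label{hyp:munu}
The functions $\mu$ and $1/\nu$ belong to $L^1_\loc(\cG)$.
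\end{hypothesis}

We work in $L^2(\cG;\mu)$. Let $H^1(e)$ be the space of absolutely continuous functions on $e$ with finite norm $(\int_e(\nu|f'|^2+\mu|f|^2)\,\rD x)^{1/2}$. Let $H^1_\loc(\cG)$ consist of the continuous functions which are edgewise in $H^1$, and $H^1_c(\cG)$ of those among them with compact support. Cutting $e$ into intervals on which $\int\rD x/\nu$ is small, one finds for every $\varepsilon>0$ a constant $C_{e,\varepsilon}$ such that
\begin{align}\label{eq:sob}
\sup_e|f|^2\le\varepsilon\int_e\nu|f'|^2\,\rD x+C_{e,\varepsilon}\int_e\mu|f|^2\,\rD x,\qquad f\in H^1(e).
\end{align}

By a \emph{potential} we mean a functional on $H^1_c(\cG)$ of the form
\begin{align}\label{eq:q}
q(f)=\int_\cG(q_0f-Qf')\,\rD x,\qquad q_0,\ Q\ \text{real},\quad q_0,\ Q^2/\nu\in L^1_\loc(\cG).
\end{align}
This includes real $L^1_\loc$ functions and $\delta$-couplings and, for the weights considered in \cite{kmn}, all the $H^{-1}_\loc$ potentials admitted there. For $f,g\in H^1_\loc(\cG)$, at least one of which has compact support, set
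\[
\gQ_q[f,g]=\int_\cG\nu f'\overline{g'}\,\rD x+q(f\overline g),\qquad \gQ_q[f]=\gQ_q[f,f].
\]
We write $\gQ_{q,e}$ for the same expression with all integrals restricted to $e$.

\subsection{Minimal and maximal operators}

On an edge $e$ put
\[
f^{[1]}=\nu f'-Qf,\qquad \tau f=\frac1\mu\big(-(f^{[1]})'-Qf'+q_0f\big),
\]
and $\cD_e=\{f\,|\,f,f^{[1]}\in AC(e),\ \tau f\in L^2(e;\mu)\}$. Then $\cD_e\subset H^1(e)$ and
\begin{align}\label{eq:green}
\int_e(\tau f)\overline g\,\mu\,\rD x=\gQ_{q,e}[f,g]-f^{[1]}\overline g\,\Big|_{e_-}^{e_+},\qquad f\in\cD_e,\ g\in H^1(e).
\end{align}
Since $\mu$, $1/\nu$, $Q/\nu$ and $q_0-Q^2/\nu$ are integrable over $e$, the expression $\tau$ is regular in the sense of \cite{egnt}. We use two standard facts about such expressions \cite[\S\S2--4]{egnt}:
\begin{itemize}
\item[(a)] the map $f\mapsto(f(e_-),f^{[1]}(e_-),f(e_+),f^{[1]}(e_+))$ sends $\cD_e$ onto $\C^4$;
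\item[(b)] its kernel $\cD^0_e$ is dense in $L^2(e;\mu)$, and $(\tau|_{\cD_e^0})^*=\tau|_{\cD_e}$.
\end{itemize}

The \emph{maximal operator} $\bH_q$ acts as $\tau$ on the functions $f$ which are edgewise in $\cD_e$, have $f,\tau f\in L^2(\cG;\mu)$, and satisfy the Kirchhoff conditions
\begin{align}\label{eq:kirch}
f\ \text{is continuous at}\ v,\qquad\sum_{e\in\cE_v}\pi_v(e)f_e^{[1]}(v)=0,\qquad v\in\cV.
\end{align}
Here $f_e=f|_e$. Its restriction $\bH_q'$ to compactly supported functions is symmetric by \eqref{eq:green}, and the closure $\bH_q^0$ of $\bH_q'$ is the \emph{minimal operator}. These are the definitions of \cite[\S4.5]{kmn}. For a measurable $W\colon\cG\to[1,\infty]$ we write $\bH_q^0\ge-W$ if
\begin{align}\label{eq:lbm}
\gQ_q[f]+\int_\cG W|f|^2\mu\,\rD x\ge0\qquad\text{for all }f\in H^1_c(\cG).
\end{align}
By part (ii) of the next lemma, this has its usual meaning for constant $W$.

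\begin{lemma}\label{lem:op}
\begin{itemize}
\item[(i)] $(\bH_q^0)^*=\bH_q$. For $f,F\in L^2(\cG;\mu)$, one has $f\in\dom(\bH_q)$ and $\bH_qf=F$ if and only if $f\in H^1_\loc(\cG)$ and $\gQ_q[f,g]=\langle F,g\rangle$ for all $g\in H^1_c(\cG)$.
\item[(ii)] If $W\mu\in L^1_\loc(\cG)$, then it suffices to check \eqref{eq:lbm} for $f\in\dom(\bH_q')$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The inclusion $\bH_q\subseteq(\bH_q')^*$ follows from \eqref{eq:green}. Let $f\in\dom((\bH_q')^*)$. By (b), $f$ is edgewise in $\cD_e$ and $(\bH_q')^*f=\tau f$. By (a), there are $g\in\dom(\bH_q')$ whose boundary values at a given vertex $v$ are arbitrary subject to \eqref{eq:kirch}, and vanish at all other vertices. For these $g$,
\[
\sum_{e\in\cE_v}\pi_v(e)\Big(f_e^{[1]}(v)\overline{g(v)}-f_e(v)\overline{g_e^{[1]}(v)}\Big)=0,
\]
which forces $f$ to satisfy \eqref{eq:kirch}. The second claim follows from the first and \eqref{eq:green}.

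(ii) By \eqref{eq:sob}, for large $\lambda$ the form $\gQ_{q,e}+\lambda\langle\cdot,\cdot\rangle$ is an equivalent inner product on $H^1_0(e)=\{f\in H^1(e)\,|\,f(e_\pm)=0\}$. If $f\in H^1_0(e)$ is orthogonal to $\cD_e^0$ in this inner product, then $f\in\cD_e$ and $\tau f=-\lambda f$ by (b), and so $f=0$ by \eqref{eq:green}. Hence $\cD_e^0$ is dense in $H^1_0(e)$.

Now let $f\in H^1_c(\cG)$. On each of the finitely many edges with $f_e\not\equiv0$, choose $g_e\in\cD_e$ with $g_e(e_\pm)=f(e_\pm)$ and $g_e^{[1]}(e_\pm)=0$, and approximate $f_e-g_e$ by elements of $\cD_e^0$. This produces functions in $\dom(\bH_q')$ which vanish on all other edges and converge to $f$ edgewise in $H^1$, hence uniformly. The left-hand side of \eqref{eq:lbm} converges as well.
\end{proof}

We shall also need the ground state transform.

\begin{lemma}\label{lem:gst}
Let $h\in H^1_\loc(\cG)$ be strictly positive and let $\wt q\in L^1_\loc(\cG)$ be real. Denote by $\wt\gQ$ and $\wt\bH$ the form and the maximal operator with weights $\wt\mu=h^2\mu$, $\wt\nu=h^2\nu$ and potential $\wt q$. Let $q$ be the potential \eqref{eq:q} with
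\[
Q=\nu h'/h,\qquad q_0=\nu(h'/h)^2+\wt q/h^2 .
\]
Then $\gQ_q[h\psi,h\phi]=\wt\gQ[\psi,\phi]$ for $\psi\in H^1_\loc(\cG)$ and $\phi\in H^1_c(\cG)$, and $\bH_q$ is unitarily equivalent to $\wt\bH$.
\end{lemma}

\begin{proof}
We have $q(f)=\int_\cG(\wt qf/h^2-\nu h'(f/h)')\,\rD x$, and
\[
(h\psi)'(h\overline\phi)'-h'(h\psi\overline\phi)'=h^2\psi'\overline{\phi'} .
\]
This proves the identity. Multiplication by $h$ is a bijection of $H^1_\loc(\cG)$ and of $H^1_c(\cG)$, and a unitary map from $L^2(\cG;\wt\mu)$ onto $L^2(\cG;\mu)$. It remains to apply Lemma~\ref{lem:op}(i).
\end{proof}

\subsection{The intrinsic metric}\label{ss:intr}

The function $\eta=\sqrt{\mu/\nu}$ is locally integrable by the Cauchy--Schwarz inequality. Put $|A|_\eta=\int_A\eta\,\rD x$. The \emph{intrinsic metric} $\varrho_\eta(x,y)$ is the infimum of $|\cP|_\eta$ over all paths $\cP$ from $x$ to $y$ (see \cite[\S4.4]{kmn}). It generates the topology of $\cG$. By Lemma~\ref{lem:HR}, $(\cG,\varrho_\eta)$ is complete if and only if $|\gamma|_\eta=\infty$ for every ray $\gamma$, and then closed balls are compact. A function $f$ which is $1$-Lipschitz with respect to $\varrho_\eta$ is edgewise absolutely continuous with $\nu|f'|^2\le\mu$ a.e., and so it belongs to $H^1_\loc(\cG)$.

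For a measurable $W\colon\cG\to[1,\infty]$ define
\begin{align}\label{eq:w}
w(x):=\essinf_{y\in\cG}\big(W(y)^{-1/2}+\varrho_\eta(x,y)\big),\qquad x\in\cG.
\end{align}
This function is nonnegative and $1$-Lipschitz. For a.e.\ $y$, the inequality $w(x)\le W(y)^{-1/2}+\varrho_\eta(x,y)$ holds for all $x$ in a countable dense set, and therefore for $x=y$. Thus $w\le1$ and $Ww^2\le1$ a.e., and $w$ is the largest $1$-Lipschitz function which does not exceed $W^{-1/2}$ a.e.

\section{The theorem and its converse on metric graphs}\label{sec:GPWmetric}

The first of our main results reads as follows.

\begin{theorem}\label{th:GPWmetric}
Let $(\cG,\mu,\nu)$ satisfy Hypothesis~\ref{hyp:munu}. The following are equivalent:
\begin{itemize}
\item[(i)] $\bH_q^0$ is self-adjoint for every potential $q$ for which it is bounded from below;
\item[(ii)] $(\cG,\varrho_\eta)$ is complete.
\end{itemize}
\end{theorem}

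Adding a multiple of $\mu$ to $q$ shifts the operator by a constant. In view of Lemma~\ref{lem:op}(ii) and Section~\ref{ss:intr}, Theorem~\ref{th:GPWmetric} is therefore the case $W\equiv1$ of the next result.

\begin{theorem}\label{th:Wmetric}
Let $(\cG,\mu,\nu)$ satisfy Hypothesis~\ref{hyp:munu}, let $W\colon\cG\to[1,\infty]$ be measurable, and define $w$ by \eqref{eq:w}. The following are equivalent:
\begin{itemize}
\item[(i)] $\bH_q^0$ is self-adjoint for every potential $q$ such that $\bH_q^0\ge-W$;
\item[(ii)] $\int_\gamma w\,\eta\,\rD x=\infty$ for every ray $\gamma$ in $\cG$.
\end{itemize}
\end{theorem}

A special case is the Sears test with a form bound in place of a pointwise one.

\begin{corollary}\label{cor:sears}
Let $(\cG,\varrho_\eta)$ be complete and $o\in\cG$. Let $M\colon[0,\infty)\to[1,\infty)$ be nondecreasing with $\int_0^\infty M^{-1/2}\,\rD r=\infty$. If $\bH_q^0\ge-M(\varrho_\eta(o,\cdot))$, then $\bH_q^0$ is self-adjoint.
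\end{corollary}

\begin{proof}
The function $g(r)=\int_r^{r+1}M(t)^{-1/2}\,\rD t$ is nonincreasing, $1$-Lipschitz and not integrable, and $g\le M^{-1/2}$. Hence $w\ge g(\varrho_\eta(o,\cdot))$. Since $\varrho_\eta(o,\cdot)$ is $1$-Lipschitz and tends to infinity along every ray, condition (ii) holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Wmetric}, (ii)$\Rightarrow$(i)]
Let $\bH_q^0\ge-W$. As $\bH_q$ commutes with complex conjugation, it suffices to show that $\bH_qu=\I u$ implies $u=0$.

Fix a vertex $o$ and let $\rho(x)$ be the infimum of $\int_\cP w\eta\,\rD x$ over all paths from $o$ to $x$. Then $\rho$ is $1$-Lipschitz and $|\rho'|\le w\eta$ a.e. By (ii) and Lemma~\ref{lem:HR}, the functions $\chi_R=(1-\rho/R)_+$, $R\ge1$, have compact support. Hence they belong to $H^1_c(\cG)$.

For $f\in H^1_\loc(\cG)$ put $S_f=\im(f'\overline f)/|f|$ where $f\ne0$, and $S_f=0$ elsewhere. Then $|f|\in H^1_\loc(\cG)$ and $|f'|^2=(|f|')^2+S_f^2$ a.e., because $f'$ and $|f|'$ vanish a.e.\ on $\{f=0\}$. Let $0\le\varphi\in H^1_c(\cG)$. By Lemma~\ref{lem:op}(i), the number $\gQ_q[u,\varphi^2u]=\I\|\varphi u\|^2$ is purely imaginary, and so
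\[
\gQ_q[\varphi u]=\re\gQ_q[u,\varphi^2u]+\int_\cG\nu(\varphi')^2|u|^2\,\rD x=\int_\cG\nu(\varphi')^2|u|^2\,\rD x .
\]
We apply the lower bound \eqref{eq:lbm} to $\varphi|u|$ rather than to $\varphi u$. These two functions give the same potential term, and $S_{\varphi u}=\varphi S_u$. Therefore
\[
\int_\cG\nu\varphi^2S_u^2\,\rD x=\gQ_q[\varphi u]-\gQ_q[\varphi|u|]\le\int_\cG\big(\nu(\varphi')^2+\mu W\varphi^2\big)|u|^2\,\rD x .
\]
For $\varphi=w\chi_R$ we have $|\varphi'|\le2\eta$ and $W\varphi^2\le1$ a.e. By monotone convergence,
\begin{align}\label{eq:current}
\int_\cG\nu w^2S_u^2\,\rD x\le5\|u\|^2 .
\end{align}
Now take the imaginary part of $\gQ_q[u,\chi_Ru]=\I\langle u,\chi_Ru\rangle$ and use \eqref{eq:current}:
\[
\int_\cG\chi_R|u|^2\mu\,\rD x=\int_\cG\nu\chi_R'S_u|u|\,\rD x\le\frac1R\int_\cG\sqrt\nu\,w|S_u|\cdot\sqrt\mu\,|u|\,\rD x\le\frac{\sqrt5}{R}\|u\|^2 .
\]
Letting $R\to\infty$ gives $u=0$.
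\end{proof}

For the converse we shall construct a function in the maximal domain which carries a constant current to infinity. Its phase has to be single-valued, and for this reason we first pass to a subtree.

\begin{lemma}\label{lem:tree}
Suppose that condition (ii) of Theorem~\ref{th:Wmetric} fails. Then, after a refinement of the model, there is an infinite subtree $\cT\subseteq\cG$ which is the union of a finite or countable family of edge-disjoint connected subgraphs $\cT_k$ with the following property. There are numbers $d_k>0$ and sets $E_k$ of positive measure, each contained in one edge of $\cT_k$, such that
\begin{align}\label{eq:pieces}
\sum_kd_k^2<\infty,\qquad|\cT_k|_\eta\le d_k,\qquad W\ge d_k^{-2}\ \text{ on }E_k .
\end{align}
\end{lemma}

\begin{proof}
If some ray $\gamma$ has finite length, take $\cT=\cT_0=\gamma$, $d_0=\max(1,|\gamma|_\eta)$, and let $E_0$ be an edge of $\gamma$. So assume that $(\cG,\varrho_\eta)$ is complete. Let $\gamma\colon[0,\infty)\to\cG$ be a ray violating (ii), parametrized by $\eta$-length. The function $\omega(s)=w(\gamma(s))+\E^{-s}$ takes values in $(0,2]$, is $2$-Lipschitz, and is integrable. Put
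\[
s_0=0,\qquad\omega_n=\omega(s_n),\qquad s_{n+1}=s_n+\omega_n/4,\qquad x_n=\gamma(s_n).
\]
Then $s_n\to\infty$, since $\omega$ is positive and continuous. Moreover, $\omega\ge\omega_n/2$ on $[s_n,s_{n+1}]$, and hence $\sum_n\omega_n^2\le8\int_0^\infty\omega\,\rD s<\infty$.

As $\omega_n>w(x_n)$, the set
\[
A_n=\{y\in\cG\,|\,W(y)^{-1/2}+\varrho_\eta(x_n,y)<\omega_n\}
\]
has positive measure, and $W\ge\omega_n^{-2}$ on $A_n$. Choose a compact interval $J_n$ in an edge such that $|J_n|_\eta\le\omega_n$ and $J_n\cap A_n$ has positive measure. Let $\sigma_n$ be the union of $\gamma([s_n,s_{n+1}])$, of $J_n$, and of a path of length less than $\omega_n$ from $x_n$ to $J_n$. This set is connected, contains $x_n$ and $x_{n+1}$, and $|\sigma_n|_\eta\le3\omega_n\le6$.

Closed balls are compact, so $\varrho_\eta(x_0,x_n)\to\infty$, and every compact set meets only finitely many $\sigma_n$. We can therefore refine the model so that all $x_n$ are vertices and all $\sigma_n$ are finite subgraphs. Replace $\sigma_n$ by one of its spanning trees which contains an edge meeting $A_n$ in a set of positive measure.

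Put $n_0=0$, and let $n_{k+1}$ be the largest $n$ such that $\sigma_n\cap\sigma_{n_k}\ne\emptyset$. Then $n_{k+1}>n_k$, and the trees $\cS_k=\sigma_{n_k}$ satisfy $\cS_k\cap\cS_l\neq\emptyset$ if and only if $|k-l|\le1$. Let $\cP_k$ be a path in $\cS_{2k+1}$ from $\cS_{2k}$ to $\cS_{2k+2}$ with the least number of edges. The paths $\cP_k$ are pairwise disjoint, and they meet the disjoint trees $\cS_{2l}$ only at their endpoints. Hence the subgraphs $\cT_k=\cS_{2k}\cup\cP_k$ are edge-disjoint and their union is an infinite tree. Finally, \eqref{eq:pieces} holds with $d_k=3(\omega_{n_{2k}}+\omega_{n_{2k+1}})$ and a suitable $E_k\subseteq A_{n_{2k}}\cap\cS_{2k}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Wmetric}, (i)$\Rightarrow$(ii)]
Suppose that (ii) fails, and take $\cT$ from Lemma~\ref{lem:tree}. It contains a ray $\gamma$. We orient the edges of $\gamma$ away from its initial vertex $o$. We shall choose $h$ and $\wt q$ in Lemma~\ref{lem:gst} so that $\bH_q^0\ge-W$ while $\wt\bH$ is not symmetric. The function $h$ will equal $1$ at every vertex, so it can be defined edge by edge.

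\emph{Step 1: the function $h$ on $\cT$.} On $\cT_k$ put
\[
g=\frac{d_k}{\sqrt{\mu\nu}}+\frac{d_k^2}{\int_{E_k}\mu\,\rD x}\,\id_{E_k}.
\]
By \eqref{eq:pieces}, $\int_{\cT_k}g\mu\,\rD x\le2d_k^2$, $\int_{\cT_k}(g\nu)^{-1}\,\rD x\le1$ and $\int_{E_k}g\mu\,\rD x\ge d_k^2$. On each edge $e$ of $\cT$ the quantity
\[
\int_e|h^2-g|\,\mu\,\rD x+\int_e|h^{-2}-g^{-1}|\,\frac{\rD x}\nu
\]
can be made arbitrarily small by a strictly positive $h\in H^1(e)$ with $h(e_\pm)=1$. Indeed, by truncation and dominated convergence we may assume that $C^{-1}\le\sqrt g\le C$ on $e$. Then $\sqrt g$ is an a.e.\ limit of continuous functions with the same bounds which equal $1$ at $e_\pm$. These in turn are uniform limits of their piecewise linear interpolants in the variable $\int_{e_-}^x\rD t/\nu(t)$, which lie in $H^1(e)$. Another application of dominated convergence proves the claim. We can thus define $h$ on $\cT$ so that $\wt\mu=h^2\mu$ and $\wt\nu=h^2\nu$ satisfy
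\begin{align}\label{eq:three}
\int_{\cT_k}\wt\mu\,\rD x\le3d_k^2,\qquad\int_{\cT_k}\frac{\rD x}{\wt\nu}\le2,\qquad\int_{E_k}\wt\mu\,\rD x\ge\frac{d_k^2}2 .
\end{align}

\emph{Step 2: the lower bound.} Let $\phi\in H^1_c(\cG)$. Since $\cT_k$ is connected, \eqref{eq:pieces} and \eqref{eq:three} give
\[
\sup_{\cT_k}|\phi|^2\le2\inf_{E_k}|\phi|^2+2\Big(\int_{\cT_k}|\phi'|\,\rD x\Big)^2\le4\int_{\cT_k}\big(\wt\mu W|\phi|^2+\wt\nu|\phi'|^2\big)\,\rD x .
\]
Using the middle inequality in \eqref{eq:three} once more and summing over $k$, we obtain
\[
\int_\gamma\frac{|\phi|^2}{\wt\nu}\,\rD x\le8\int_\cT\big(\wt\mu W|\phi|^2+\wt\nu|\phi'|^2\big)\,\rD x .
\]
Set $\wt q=-\id_\gamma/(9\wt\nu)$. However $h$ is extended to a positive function in $H^1_\loc(\cG)$, the potential $q$ of Lemma~\ref{lem:gst} then satisfies $\bH_q^0\ge-W$.

\emph{Step 3: a function with nonzero current.} Let $\wt\tau$ be the differential expression of $\wt\bH$; its quasi-derivative is $\psi^{[1]}=\wt\nu\psi'$. On $\gamma$ put
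\[
\psi(x)=\exp\Big(\frac\I3\int_o^x\frac{\rD t}{\wt\nu(t)}\Big),
\]
where the integral is taken along $\gamma$. Then $\psi^{[1]}=\frac\I3\psi$ and $\wt\tau\psi=0$ on $\gamma$. Since $\cT$ is a tree, $\psi$ has a continuous extension to $\cT$ which is constant on each edge outside $\gamma$. Thus $\wt\tau\psi=0$ and $|\psi|=1$ on $\cT$, and $\int_\cT|\psi|^2\wt\mu\,\rD x\le3\sum_kd_k^2<\infty$. Put $\psi=0$ at the vertices outside $\cT$.

Let $e$ be an edge which does not belong to $\cT$. By (a), applied on the middle third of $e$ with zero potential, the values $\psi(e_\pm)$ can be joined by a function $\psi$ which is constant on the first and on the last third of $e$ and satisfies $\psi,\nu\psi'\in AC(e)$ and $(\nu\psi')'/\mu\in L^2(e;\mu)$. For small $\delta>0$ take $h\in H^1(e)$ with $\delta\le h\le1$, $h(e_\pm)=1$, and $h=\delta$ outside the $\delta$-neighborhoods of $e_\pm$. Then $\wt\nu\psi'=\delta^2\nu\psi'$, and
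\[
\int_e\big(|\psi|^2+|\wt\tau\psi|^2\big)\wt\mu\,\rD x=\int_e|\psi|^2h^2\mu\,\rD x+\delta^2\int_e\frac{|(\nu\psi')'|^2}{\mu}\,\rD x\to0\qquad\text{as }\delta\to0.
\]
Choose $\delta=\delta_e$ so that these integrals are summable over $e$.

Now $\psi$ is continuous, $\psi,\wt\tau\psi\in L^2(\cG;\wt\mu)$, and \eqref{eq:kirch} holds at every vertex except $o$. Using (a), modify $\psi$ on the first edge $e_0$ of $\gamma$ so that $\psi^{[1]}_{e_0}(o)=0$ and the other three boundary values on $e_0$ are unchanged. The resulting function belongs to $\dom(\wt\bH)$. The current $\im(\psi^{[1]}\overline\psi)$ takes the same value at both ends of every edge other than $e_0$, and the values $0$ and $1/3$ at the ends of $e_0$. Summing the imaginary parts of \eqref{eq:green} over all edges gives
\[
\im\langle\wt\bH\psi,\psi\rangle_{L^2(\cG;\wt\mu)}=-\tfrac13 .
\]
Hence $\bH_q=(\bH_q^0)^*$ is not symmetric, and (i) fails.
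\end{proof}

\begin{remark}
\begin{itemize}
\item[(i)] For edgewise $C^1$ weights, the implication (ii)$\Rightarrow$(i) of Theorem~\ref{th:GPWmetric} is \cite[Theorem~5.1]{kmn}. Smoothness is used there to keep the product of a solution and a cut-off function in the operator domain. By Lemma~\ref{lem:op}(ii), it is enough to keep it in $H^1_c(\cG)$.
\item[(ii)] The scheme of the sufficiency proof, a weighted gradient estimate followed by a cut-off argument, is the one of Oleinik and Shubin (see \cite{ole}, \cite{bms}, \cite{mil12}). We reach $\delta=1$ because \eqref{eq:current} controls only the part of $u'$ which carries the current.
\item[(iii)] The converse does not rely on singular potentials. If $\nu$ and $1/\nu$ are edgewise $C^1$, then $h$ can be chosen edgewise smooth and equal to $1$ near the vertices. In this case $q$ is the edgewise continuous function $(\nu h')'/h+\wt q/h^2$.
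\end{itemize}
\end{remark}

\begin{example}[The star metric]\label{ex:comb}
Let $m(v)=\sum_{e\in\cE_v}\int_e\mu\,\rD x$. In the star metric $\varrho_m$, the length of a path is the sum of $m$ over its vertices. It was conjectured in \cite[Remark~5.4(iii)]{kmn} that $\bH_q$ is self-adjoint if $q\in L^1_\loc(\cG)$ is bounded from below, $\sup_e|e|_\eta<\infty$, and $(\cV,\varrho_m)$ is complete. This fails already for $\mu=\nu\equiv1$ and $q\ge0$.

Join $v_n$ to $v_{n+1}$, $n\ge1$, by an edge of length $2^{-n}$, and attach to $v_n$ a pendant edge $t_n\cong[0,1]$ at its point $0$. Then $m\ge1$, so $(\cV,\varrho_m)$ is complete. Let $q=n^4$ on $t_n$ and $q=0$ elsewhere. Define
\[
u_1=1,\qquad u_{n+1}=u_n+2^{-n}\sum_{k=1}^nk^2\tanh(k^2)\,u_k .
\]
Let $u(x)=u_n\cosh(n^2(1-x))/\cosh(n^2)$ on $t_n$, and let $u$ be affine between $v_n$ and $v_{n+1}$. Then $\tau u=0$ and \eqref{eq:kirch} holds. The sequence $(u_n)$ increases, and it is bounded because $u_{n+1}\le(1+2^{-n}n^3)u_n$. Since $\int_{t_n}u^2\,\rD x\le2u_n^2/n^2$, we get $u\in\ker(\bH_q)$. If $\bH_q$ were self-adjoint, there would be $f_k\in\dom(\bH_q')$ with $f_k\to u$ and $\bH_qf_k\to0$. Then $\int_{t_1}|f_k|^2\,\rD x\le\gQ_q[f_k]\to0$, which contradicts $u>0$.
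\end{example}

\section{The theorem and its converse on weighted graphs}\label{sec:GPWdiscr}

We now turn to the discrete setting.

\begin{theorem}\label{th:GPWdiscr}
Let $(\cV,m;b)$ satisfy Hypothesis~\ref{hyp:b}. The following are equivalent:
\begin{itemize}
\item[(i)] $\rh^0_\alpha$ is self-adjoint for every $\alpha$ for which it is bounded from below;
\item[(ii)] $\rh^0_{\alpha,\theta}$ is self-adjoint for all $\alpha$, $\theta$ for which it is bounded from below;
\item[(iii)] there is a spectrally intrinsic metric on $\cV$ with finite balls.
\end{itemize}
If the graph is locally finite, these conditions are also equivalent to
\begin{itemize}
\item[(iv)] there is a complete, spectrally intrinsic path metric on $\cV$.
\end{itemize}
\end{theorem}

To treat variable lower bounds we need one more notion. Let $p$ be a weight and $w\colon\cV\to[0,\infty)$. We say that $(p,w)$ \emph{controls} a function $\xi$ on $\vec\cE$ if
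\begin{align}\label{eq:control}
|\nabla w(x,y)|\le p(x,y),\qquad|\xi(x,y)|\le p(x,y)\big(p(x,y)+w(x)+w(y)\big)
\end{align}
for all $x\sim y$. In this case $(tp,tw)$ controls $t^2\xi$ for all $t\ge0$. Moreover, if $(p_n,w_n)$ controls $\xi_n$ for each $n$, then the inequalities of Minkowski and Cauchy--Schwarz show that
\begin{align}\label{eq:sumrule}
\Big(\Big(\sum_np_n^2\Big)^{1/2},\Big(\sum_nw_n^2\Big)^{1/2}\Big)\quad\text{controls}\quad\sum_n\xi_n,
\end{align}
provided that the two series on the left converge pointwise.

\begin{theorem}\label{th:Wdiscr}
Let $(\cV,m;b)$ satisfy Hypothesis~\ref{hyp:b} and let $W\colon\cV\to[1,\infty]$. The following are equivalent:
\begin{itemize}
\item[(i)] $\rh^0_{\alpha,\theta}$ is self-adjoint for all $\alpha$, $\theta$ such that $\rh^0_{\alpha,\theta}\ge-W$;
\item[(ii)] there are a spectrally intrinsic weight $p$, a function $w$ with $0\le w\le W^{-1/2}$, and a proper function $\rho$ such that $(p,w)$ controls $\nabla\rho$.
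\end{itemize}
\end{theorem}

For a finite nonempty set $K\subset\cV$ we shall use the class of cut-off functions
\[
\Phi_K=\{\varphi\in C_c(\cV)\,|\ 0\le\varphi\le1,\ \varphi|_K\equiv1\}.
\]
If $K_1\subseteq K_2\subseteq\cdots$ exhaust $\cV$ and $\varphi_n\in\Phi_{K_n}$, then
\begin{align}\label{eq:rho}
\rho=\sum_{n\ge1}(1-\varphi_n)
\end{align}
is a proper function. Indeed, the sum has finitely many nonzero terms at each vertex, and $\rho\ge n$ outside the supports of $\varphi_1,\dots,\varphi_n$.

\begin{proof}[Proof of Theorem~\ref{th:Wdiscr}, (ii)$\Rightarrow$(i)]
Let $\rh^0_{\alpha,\theta}\ge-W$. Complex conjugation replaces $\theta$ by $-\theta$ and preserves \eqref{eq:lbd}. It is therefore enough to prove that $\rh_{\alpha,\theta}u=\I u$ implies $u=0$.

\emph{Step 1: localization.} For $R\ge1$ put
\[
\chi=(1-\rho/R)_+,\qquad\omega=\chi w,\qquad\varphi=R\chi^2 .
\]
These functions have finite support. Since $w\le1$, we have $|\nabla\chi|\le\min(1,p(p+2))\le3p$, and hence $|\nabla\omega|\le4p$. From $|\nabla\varphi|\le(\chi(x)+\chi(y))|\nabla\rho|$ and
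\[
(\chi(x)+\chi(y))(w(x)+w(y))=2\omega(x)+2\omega(y)-\nabla\chi\,\nabla w
\]
we get $|\nabla\varphi|\le p\,(3p+2\omega(x)+2\omega(y))$. Thus $(P,\omega)$ controls $\nabla\varphi$, where $P=4p$.

\emph{Step 2: a family of test functions.} For $t>0$ let
\[
\psi_t=2\omega^2\exp\big(-t(\omega^2+\I\varphi)\big)\in C_c(\cV).
\]
On $\vec\cE$ put $S=\omega(x)^2+\omega(y)^2$, $D=\omega(x)^2-\omega(y)^2$ and $r=\nabla\varphi$. Since $4\omega(x)^2\omega(y)^2=S^2-D^2$, we find
\begin{align}\label{eq:kernel}
\int_0^\infty|\psi_t(x)|^2\,\rD t=2\omega(x)^2,\qquad\int_0^\infty\psi_t(y)\overline{\psi_t(x)}\,\rD t=S+\I r-Z,
\end{align}
where $Z=(D^2+r^2)/(S-\I r)$, and $Z=0$ if $S=r=0$. By Step 1, $D^2\le2P^2S$ and $|r|\le P^2+P\sqrt{2S}$. The latter gives $r^2\le P^2|r|+\frac12r^2+P^2S$, that is, $r^2\le2P^2(|r|+S)$. Consequently,
\begin{align}\label{eq:Z}
|Z|\le(2+2\sqrt2)P^2\le80p^2 .
\end{align}

\emph{Step 3: conclusion.} Put $z(x,y)=b(x,y)\E^{\I\theta(x,y)}u(y)\overline{u(x)}$, so that $z(y,x)=\overline{z(x,y)}$. The equation for $u$ gives
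\[
\sum_yz(x,y)=\big(a(x)-\I m(x)\big)|u(x)|^2 .
\]
The functions $S$ and $r$ are finitely based, $S$ is symmetric and $r$ is antisymmetric. Hence
\begin{align}\label{eq:zS}
\sum_{x,y}z\,(S+\I r)=2\sum_xa\,\omega^2|u|^2+2\sum_x\varphi|u|^2m .
\end{align}
Apply \eqref{eq:lbd} to $f=\psi_tu$ and integrate over $t$. By \eqref{eq:formd} and \eqref{eq:kernel},
\[
0\le2\sum_x(a+Wm)\,\omega^2|u|^2-\sum_{x,y}z\,(S+\I r-Z).
\]
Together with \eqref{eq:Z}, \eqref{eq:zS}, $W\omega^2\le1$ and $N(p)\le1$, this yields
\[
2R\sum_x\chi^2|u|^2m\le2\|u\|^2+80\sum_{x,y}b(x,y)p(x,y)^2|u(x)||u(y)|\le82\|u\|^2 .
\]
Letting $R\to\infty$ gives $u=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:Wdiscr}, (i)$\Rightarrow$(ii)]
Suppose that (ii) fails. We construct first the modulus and then the current of a function in a maximal domain.

\emph{Step 1: the modulus.} Call $(p,w)$ a \emph{test pair} if $p$ is a finitely based weight, $0\le w\in C_c(\cV)$, and $w=0$ on $\{W=\infty\}$. For a finite nonempty $K\subset\cV$, let $\cC_K$ be the set of all $(p^2,Ww^2)$ such that $(p,w)$ is a test pair which controls $\nabla\varphi$ for some $\varphi\in\Phi_K$. This set is nonempty (take $p=|\nabla\varphi|^{1/2}$ and $w=0$), and it is convex by scaling and \eqref{eq:sumrule}. Let $\kappa(K)$ be the infimum of $N(p)^2+\max Ww^2$ over $\cC_K$.

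Assume that $\kappa(K)=0$ for all $K$. Take an exhaustion $(K_n)_{n\ge1}$, functions $\varphi_n\in\Phi_{K_n}$, and test pairs $(p_n,w_n)$ controlling $\nabla\varphi_n$ with $N(p_n)^2+\max Ww_n^2\le2^{-n}$. Then $\sum_nWw_n^2\le1$, and $\sum_np_n^2$ converges pointwise by \eqref{eq:entry}. By \eqref{eq:Nsub}, the pair in \eqref{eq:sumrule} and the function \eqref{eq:rho} satisfy (ii), a contradiction.

Hence $\kappa:=\kappa(K)>0$ for some $K$. Lemma~\ref{lem:minimax} provides a strictly positive $h\in\ell^2(\cV;m)$ such that, with $c(x,y)=b(x,y)h(x)h(y)$,
\begin{align}\label{eq:cost}
\mathcal{I}(p,w):=\sum_{x,y}c\,p^2+\sum_xWw^2h^2m\ge\kappa
\end{align}
for every test pair which controls $\nabla\varphi$ for some $\varphi\in\Phi_K$.

\emph{Step 2: the current.} Let $\cX$ be the real vector space of antisymmetric, finitely based functions on $\vec\cE$. For $\xi\in\cX$ let $\gn(\xi)$ be the infimum of $\mathcal{I}(p,w)$ over all test pairs controlling $\xi$. By scaling and \eqref{eq:sumrule}, $\gn$ is a seminorm. The pair $(|\xi|^{1/2},0)$ shows that $\gn(\xi)\le\sum_{x,y}c|\xi|<\infty$.

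Let $\varphi\in C_c(\cV)$ be real and equal to a constant $t$ on $K$. If $t\ne0$, then $\wt\varphi=\min(1,(\varphi/t)_+)$ lies in $\Phi_K$ and $|t\nabla\wt\varphi|\le|\nabla\varphi|$. Thus $\gn(\nabla\varphi)\ge\kappa|t|$ by \eqref{eq:cost}. It follows that $\nabla\varphi\mapsto\kappa t$ is a well-defined linear functional on a subspace of $\cX$ and is dominated by $\gn$. By the Hahn--Banach theorem it extends to a functional $\Lambda$ on $\cX$ with $|\Lambda|\le\gn$. As $\gn$ does not exceed the norm of $\ell^1(\vec\cE;c)$, there is a real function $j$ on $\vec\cE$, which we may take antisymmetric, such that
\[
|j|\le c,\qquad\Lambda(\xi)=\sum_{x,y}j\,\xi\le\gn(\xi)\quad\text{for all }\xi\in\cX.
\]
Choosing $\xi=\nabla\id_{\{x\}}$ with $x\notin K$, and then $\xi=\nabla\id_K$, we obtain
\begin{align}\label{eq:div}
\sum_yj(x,y)=0\quad\text{for }x\notin K,\qquad\sum_{x\in K}\sum_yj(x,y)=\frac\kappa2 .
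\end{align}

\emph{Step 3: a Hardy inequality.} Let $0\le w\in C_c(\cV)$ vanish on $\{W=\infty\}$. Put $s=w(x)+w(y)$ and $A=\sum_{x,y}j^2s^2/c<\infty$. With $p=\max(|\nabla w|,|j|s/(2c))$, the test pair $(p,w)$ controls $\xi=js^2/(2c)\in\cX$. Hence
\[
\frac A2=\Lambda(\xi)\le\mathcal{I}(p,w)\le\frac A4+\sum_{x,y}c\,(\nabla w)^2+\sum_xWw^2h^2m .
\]
Since $A\ge2\sum_{x,y}j^2w(x)^2/c$, we arrive at
\begin{align}\label{eq:hardy}
\sum_{x,y}\frac{j^2}{4c}\,w(x)^2\le\frac12\sum_{x,y}c\,(\nabla w)^2+\frac12\sum_xWw^2h^2m .
\end{align}

\emph{Step 4: the operator.} Define $\theta$ and $\alpha$ (through $a$) by
\[
\theta=\arcsin\frac j{2c},\qquad a(x)h(x)^2=\sum_yc(x,y)\cos\theta(x,y).
\]
In \eqref{eq:lbd} we need only consider $f$ vanishing on $\{W=\infty\}$. Write $|f|=hw$. By \eqref{eq:formd}, the inequality $1-\cos\theta\le\sin^2\theta$, and \eqref{eq:hardy},
\[
\langle\rh_{\alpha,\theta}f,f\rangle\ge\frac12\sum_{x,y}c\,(\nabla w)^2-\sum_{x,y}c\,(1-\cos\theta)\,w(x)^2\ge-\frac12\sum_xW|f|^2m .
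\]
So $\rh^0_{\alpha,\theta}\ge-W$. On the other hand,
\[
m(x)h(x)(L_{\alpha,\theta}h)(x)=-\frac\I2\sum_yj(x,y).
\]
By \eqref{eq:div}, $L_{\alpha,\theta}h$ has finite support, so $h\in\dom(\rh_{\alpha,\theta})$, and $\langle\rh_{\alpha,\theta}h,h\rangle=-\I\kappa/4$. Hence the maximal operator is not symmetric, and (i) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:GPWdiscr}]
(iii)$\Rightarrow$(ii). Let $\varrho$ be the metric in (iii) and fix $o\in\cV$. After adding a multiple of $m$ to $\alpha$, apply Theorem~\ref{th:Wdiscr} with $W=w\equiv1$, $p=\varrho|_{\vec\cE}$ and $\rho=\varrho(o,\cdot)$.

(ii)$\Rightarrow$(i) is trivial.

(i)$\Rightarrow$(iii). We claim that
\begin{align}\label{eq:capzero}
\inf_{\varphi\in\Phi_K}N(|\nabla\varphi|)^2=0
\end{align}
for every finite nonempty $K$. Suppose that the infimum equals $\kappa>0$. The set of pairs $(k,0)$, where $k$ is a finitely based weight with $k\ge(\nabla\varphi)^2$ for some $\varphi\in\Phi_K$, is convex. By Lemma~\ref{lem:minimax} there is a strictly positive $h\in\ell^2(\cV;m)$ such that $c(x,y)=b(x,y)h(x)h(y)$ satisfies
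\begin{align}\label{eq:transient}
\sum_{x,y}c\,(\nabla\varphi)^2\ge\kappa\qquad\text{for all }\varphi\in\Phi_K.
\end{align}
Define $\alpha$ by $a(x)h(x)=\sum_yb(x,y)h(y)$. Then $h\in\ker(\rh_\alpha)$, and \eqref{eq:formd} becomes
\[
\langle\rh_\alpha(h\psi),h\psi\rangle=\frac12\sum_{x,y}c\,|\nabla\psi|^2\ge0,\qquad\psi\in C_c(\cV).
\]
By (i), $\rh_\alpha^0=\rh_\alpha$. Hence there are $\psi_n\in C_c(\cV)$ with $h\psi_n\to h$ and $\rh_\alpha(h\psi_n)\to0$ in $\ell^2(\cV;m)$. In particular, $\psi_n\to1$ pointwise and $\sum_{x,y}c|\nabla\psi_n|^2\to0$. For large $n$ the function $\varphi=\min(1,2(\re\psi_n)_+)$ belongs to $\Phi_K$, and $|\nabla\varphi|\le2|\nabla\psi_n|$. This contradicts \eqref{eq:transient} and proves \eqref{eq:capzero}.

Now take an exhaustion $(K_n)_{n\ge1}$ and $\varphi_n\in\Phi_{K_n}$ with $N(|\nabla\varphi_n|)\le2^{-n-1}$. The proper function \eqref{eq:rho} satisfies $N(|\nabla\rho|)\le1/2$. Choose $\varepsilon\colon\cV\to(0,\infty)$ with $\sum_v\varepsilon(v)N(|\nabla\id_{\{v\}}|)\le1/2$. Then
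\[
\varrho(x,y)=|\rho(x)-\rho(y)|+\varepsilon(x)+\varepsilon(y),\qquad x\ne y,
\]
defines a metric with finite balls. On $\vec\cE$ it equals $|\nabla\rho|+\sum_v\varepsilon(v)|\nabla\id_{\{v\}}|$, so it is spectrally intrinsic by \eqref{eq:Nsub}.

Finally, let the graph be locally finite. Then (iv) implies (iii) by Lemma~\ref{lem:HR}. Conversely, if $\varrho$ is as in (iii), then the path metric with edge lengths $\varrho|_{\vec\cE}$ dominates $\varrho$ and agrees with it on $\vec\cE$. It is therefore complete and spectrally intrinsic.
\end{proof}

\begin{remark}
\begin{itemize}
\item[(i)] By Remark~\ref{rem:doob}, the sufficiency of (iii) in Theorem~\ref{th:GPWdiscr} is closely related to \cite[Theorem~2.16]{gks} and \cite[Theorem~6.1]{kmn}: for locally finite graphs and $\theta\equiv0$ it also follows by applying these results to a ground state transform. The main point of Theorem~\ref{th:GPWdiscr} is the necessity.
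\item[(ii)] Inequality \eqref{eq:transient} says that the graph $c$ is transient. Building a metric with finite balls from cut-off functions of small energy is known from the characterization of recurrence by intrinsic metrics, which goes back to S.~Puchert (see \cite{schm} and \cite[Theorem~4.2]{lps}). There the measure is chosen together with the metric, whereas here it is prescribed. The construction of $j$ in the proof of Theorem~\ref{th:Wdiscr} is a variant of max-flow min-cut duality.
\item[(iii)] Corollary~\ref{cor:sears} has a discrete analog. Let $\varrho$ be a spectrally intrinsic metric with finite balls, $r=\varrho(o,\cdot)$, and let $M$ and $g$ be as in that corollary and its proof. Then $(\varrho|_{\vec\cE},g(r))$ controls $\nabla\rho$ for $\rho=\int_0^rg(t)\,\rD t$. Hence $\rh^0_{\alpha,\theta}\ge-M(r)$ implies self-adjointness. In contrast to \cite{mil12}, \cite{mil25}, \cite{mt}, no pointwise bound on the potential is imposed; on the other hand, \cite{mil25} allows infinite balls.
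\end{itemize}
\end{remark}

For graphs of bounded degree both criteria become explicit. Put
\[
p_*(x,y)=\frac{(m(x)m(y))^{1/4}}{b(x,y)^{1/2}},\qquad w_*(x)=\inf_{y\in\cV}\big(W(y)^{-1/2}+\varrho_*(x,y)\big),
\]
where $\varrho_*$ is the path metric with edge lengths $p_*$.

\begin{corollary}\label{cor:bdd}
Suppose that every vertex has at most $d<\infty$ neighbors. Then the conditions of Theorem~\ref{th:Wdiscr} hold if and only if
\[
\sum_{n\ge0}p_*(v_n,v_{n+1})\big(p_*(v_n,v_{n+1})+w_*(v_n)\big)=\infty
\]
for every ray $(v_n)$. The conditions of Theorem~\ref{th:GPWdiscr} hold if and only if $(\cV,\varrho_*)$ is complete.
\end{corollary}

\begin{proof}
By \eqref{eq:entry}, every pair $(p,w)$ in Theorem~\ref{th:Wdiscr}(ii) satisfies $p\le p_*$, and hence $w\le w_*$. On the other hand, $N(p_*)^2\le d$, $|\nabla w_*|\le p_*$ and $w_*\le W^{-1/2}$, so one may take $(p,w)=d^{-1/2}(p_*,w_*)$. The first claim now follows from Lemma~\ref{lem:HR}. The second is the case $W\equiv1$, in which $w_*\equiv1$.
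\end{proof}

\begin{remark}[Trees and Jacobi matrices]
On a tree every $\theta$ has the form $\nabla\vartheta$, and multiplication by $\E^{\I\vartheta}$ intertwines $\rh^0_\alpha$ and $\rh^0_{\alpha,\theta}$. So for trees one may restrict Theorem~\ref{th:Wdiscr}(i) to $\theta\equiv0$. In particular, let $\cV=\Z_{\ge0}$ be a path graph with $m\equiv1$ and $b_n=b(n,n+1)$. All Jacobi matrices with off-diagonal entries $-b_n$ which are bounded from below by $-W$ are essentially self-adjoint if and only if
\[
\sum_{n\ge0}\Big(\frac{w_*(n)}{\sqrt{b_n}}+\frac1{b_n}\Big)=\infty .
\]
For $W\equiv1$ this is Wouk's condition $\sum_nb_n^{-1/2}=\infty$ \cite{wouk}, and for $W\equiv\infty$ it is Carleman's condition $\sum_nb_n^{-1}=\infty$ (see \cite{akh}).
\end{remark}

The next example shows that intrinsic metrics do not suffice in Theorem~\ref{th:GPWdiscr}.

\begin{example}[Radial trees]\label{ex:tree}
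Consider a rooted tree in which every vertex of the $n$-th generation $S_n$ has $d_n\ge1$ children. Let $m\equiv1$ and let $b$ be the adjacency matrix. We claim that the conditions of Theorem~\ref{th:GPWdiscr} hold if and only if
\begin{align}\label{eq:quarter}
\sum_{n\ge0}d_n^{-1/4}=\infty .
\end{align}
Let $p^2=1/(2\sqrt{d_n})$ on the edges between $S_n$ and $S_{n+1}$. Two applications of the Cauchy--Schwarz inequality give, for $h\ge0$,
\[
\sum_{x,y}p(x,y)^2h(x)h(y)\le\sum_xh(x)\Big(\sum_{y\text{ child of }x}h(y)^2\Big)^{1/2}\le\|h\|^2 .
\]
So $N(p)\le1$, and \eqref{eq:quarter} makes the corresponding path metric complete. Conversely, let $N(p)\le1$. Testing \eqref{eq:N} with the function equal to $(2\#S_k)^{-1/2}$ on $S_k$, $k\in\{n,n+1\}$, and to zero elsewhere shows that the mean of $p^2$ over the edges between $S_n$ and $S_{n+1}$ is at most $d_n^{-1/2}$. Hence the expected $p$-length of a uniformly chosen ray from the root is at most $\sum_nd_n^{-1/4}$. If this sum is finite, then some ray has finite length.

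In an intrinsic metric, by contrast, every vertex of $S_n$ has a child at distance at most $d_n^{-1/2}$. For $d_n=(n+1)^4$, every intrinsic metric therefore admits a ray of finite length, and neither \cite[Theorem~2.16]{gks} nor \cite[Theorem~6.1]{kmn} applies to this graph. Nevertheless, \eqref{eq:quarter} holds.
\end{example}

Finally, we show that magnetic fields cannot be left out of Theorem~\ref{th:Wdiscr}.

\begin{example}\label{ex:hilbert}
Let $\cV=\Z_{\ge3}$, $m(x)=4^{-x}$, $\lambda(x)=\log\log x$, and
\[
b(x,y)=\sqrt{m(x)m(y)}\,\beta(x,y),\qquad\beta(x,y)=\frac1{(x-y)(\lambda(x)-\lambda(y))},\quad x\ne y .
\]
Hypothesis~\ref{hyp:b} is satisfied. We claim that $\rh^0_\alpha$ is self-adjoint for every $\alpha$, although Theorem~\ref{th:Wdiscr}(ii) fails for $W\equiv\infty$.

Multiplication by $\sqrt m$ turns $\rh_\alpha$ into the maximal operator $J$ in $\ell^2(\cV)$ given by a real diagonal matrix minus $\beta$. Take a real $F\in C_c^\infty(\R)$ with $F(0)=1$ and put $\chi_R=F(\lambda/R)\in C_c(\cV)$. Then
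\[
\beta(x,y)\nabla\chi_R(x,y)=\frac1{R(x-y)}\int_0^1F'\Big(\frac{t\lambda(x)+(1-t)\lambda(y)}R\Big)\,\rD t .
\]
Writing $F'$ as a Fourier integral and using Hilbert's inequality for the matrix $(1/(x-y))_{x\ne y}$, we see that this matrix has norm $O(1/R)$. If $Ju=\I u$, then
\[
\sum_x\chi_R|u|^2=-\frac12\im\sum_{x,y}\beta\,\nabla\chi_R\,u(y)\overline{u(x)}=O(1/R),
\]
and hence $u=0$. As $J$ is real, this proves the first assertion.

Now suppose that $|\nabla\rho|\le p^2$ with $N(p)\le1$. For $n\ge2$ put $L=2^n$, $I=\Z\cap[L,4L)$ and
\[
D(l)=\sum_{x\colon x,\,x+l\in I}|\rho(x+l)-\rho(x)|,\qquad l\ge1.
\]
We have $\beta(x,y)\ge L\log L/(x-y)^2$ on $I\times I$. Testing \eqref{eq:N} with a multiple of $m^{-1/2}\id_I$ therefore gives $\sum_lD(l)/l^2\le3/n$. The sequence $D$ is subadditive. Hence for $k=2^i$ with $1\le i\le n$,
\[
\sum_{l<k}D(l)\ge\frac{k-1}2D(k)\ge\frac{k^2}4\cdot\frac{D(L)}L .
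\]
Dividing by $k^2$ and summing over $i$, we obtain $\frac n4D(L)/L\le\frac43\sum_lD(l)/l^2\le4/n$. The averages of $\rho$ over $[L,2L)$ and $[2L,4L)$ differ by at most $D(L)/L\le16/n^2$. So these averages stay bounded as $n\to\infty$, and $\rho$ is not proper.
\end{example}

\appendix

\section{A minimax lemma}\label{app}

We use the following case of Ky Fan's minimax theorem \cite[Theorem~2]{fan}. Let $X$ be a nonempty compact convex subset of a Hausdorff topological vector space and let $Y$ be a nonempty convex subset of a vector space. If $F\colon X\times Y\to\R$ is continuous and concave in the first variable and convex in the second, then
\begin{align}\label{eq:fan}
\max_{X}\,\inf_{Y}F=\inf_{Y}\,\max_{X}F .
\end{align}

\begin{lemma}\label{lem:minimax}
Assume Hypothesis~\ref{hyp:b}. Let $\cC$ be a nonempty convex set of pairs $(k,V)$, where $k$ is a finitely based weight and $0\le V\in C_c(\cV)$. Suppose that $N(\sqrt k)^2+\max V\ge\kappa$ for all $(k,V)\in\cC$. Then there is a strictly positive $h\in\ell^2(\cV;m)$ such that
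\[
\sum_{x,y}b(x,y)k(x,y)h(x)h(y)+\sum_xV(x)h(x)^2m(x)\ge\kappa\qquad\text{for all }(k,V)\in\cC .
\]
\end{lemma}

\begin{proof}
The set $B=\{g\colon\cV\to[0,\infty)\,|\,\sum_xg(x)m(x)\le1\}$ is convex, and it is compact in the topology of pointwise convergence. On $B^2\times\cC$ define
\[
F(g_1,g_2;k,V)=\sum_{x,y}b(x,y)k(x,y)\sqrt{g_1(x)g_1(y)}+\sum_xV(x)g_2(x)m(x).
\]
This function is affine in $(k,V)$. It is concave in $(g_1,g_2)$ because the geometric mean is concave. For $x\in\cV$ and a finite set $K$,
\[
\sup_{g\in B}\ \sum_{y\notin K}b(x,y)\sqrt{g(y)}\le\Big(\sum_{y\notin K}\frac{b(x,y)^2}{m(y)}\Big)^{1/2},
\]
and by \eqref{eq:FC} the right-hand side tends to zero as $K$ exhausts $\cV$. Since $k$ is finitely based, the series defining $F$ converges uniformly on $B^2$, and so $F$ is continuous in $(g_1,g_2)$.

The maximum of $F$ over $B^2$ equals $N(\sqrt k)^2+\max V\ge\kappa$. By \eqref{eq:fan}, there is a single pair $(g_1,g_2)\in B^2$ for which $F\ge\kappa$ on all of $\cC$. Any strictly positive $h\in\ell^2(\cV;m)$ with $h^2\ge g_1+g_2$ has the required property.
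\end{proof}

\end{document}
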